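\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem*{defi}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title{Bounded generation by semi-simple elements: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Corvaja, Demeio, Rapinchuk, Ren and Zannier on purely exponential parametrizations. The first says that, over a number field, a set with such a parametrization in $r$ variables has $O((\log X)^r)$ points of height at most $X$. We obtain it directly from the classical Subspace Theorem, without Evertse's inequality, Laurent's theorem or any analysis of vanishing subsums. The second classifies the linear groups in characteristic zero that have such a parametrization. We prove it by reduction modulo primes, with no Diophantine approximation at all.
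\end{abstract}

\maketitle

\section{Statement of Main Results}

This note gives simpler proofs of the main results of Corvaja, Demeio, Rapinchuk, Ren and Zannier in \cite{CDRRZ1}.

A group $\Gamma$ has {\bf bounded generation} (BG) if it is a product $\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle$ of finitely many cyclic subgroups. Corvaja, Rapinchuk, Ren and Zannier \cite{CRRZ} showed that a linear group in characteristic zero is virtually solvable if it has such a factorization with all $\gamma_i$ semi-simple. In \cite{CDRRZ1} and its sequel \cite{CDRRZ2}, this result was sharpened and extended to the following class of sets.

\begin{defi}
Let $K$ be a field. A {\bf purely exponential polynomial} in $r$ variables is a function
\[
f(\bn)=a_1\chi_1(\bn)+\cdots+a_e\chi_e(\bn),\qquad \bn\in\ZZ^r,
\]
where the {\bf coefficients} $a_i$ lie in $\overline K^\times$ and the $\chi_i\colon\ZZ^r\to\overline K^\times$ are characters, that is, homomorphisms. The values of the $\chi_i$ on the standard basis of $\ZZ^r$ are the {\bf bases} of $f$. A set $\Sigma\subset K^s$ has a {\bf purely exponential parametrization} (PEP) in $r$ variables if $\Sigma=\bff(\ZZ^r)$ for a vector $\bff=(f_1,\dots,f_s)$ of such functions.
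\end{defi}

This agrees with the definition in \cite{CDRRZ1}, since the characters of $\ZZ^r$ are exactly the monomials $\lambda_1^{l_1(\bn)}\cdots\lambda_k^{l_k(\bn)}$ with integral linear forms $l_i$.

\begin{exam}\label{ex}
If $\gamma_1,\dots,\gamma_r\in\GL_n(K)$ are semi-simple, then diagonalizing each of them shows that the entries of $\gamma_1^{n_1}\cdots\gamma_r^{n_r}$ are purely exponential polynomials in $(n_1,\dots,n_r)$. So $\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle\subset K^{n^2}$ is a (PEP) set in $r$ variables.
\end{exam}

We normalize the absolute values of a number field so that the product formula holds and
\[
H(\bx)=\prod_v\max\{1,|x_1|_v,\dots,|x_s|_v\}
\]
is the absolute {\bf affine height}. We put $h=\log H$ and write $\|\cdot\|$ for the maximum norm of a real vector.

\begin{theo}[First Main Theorem of \cite{CDRRZ1}]\label{first}
Let $K$ be a number field and let $\Sigma\subset K^s$ be a (PEP) set in $r$ variables. Then
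\[
\big|\{P\in\Sigma : H(P)\le X\}\big|=O\big((\log X)^r\big)\qquad\text{as }X\to\infty .
\]
\end{theo}

In \cite{CDRRZ1} this is deduced from a height inequality. Call $\bn\in\ZZ^r$ {\bf $\bff$-minimal} if $\|\bn\|\le\|\bn'\|$ whenever $\bff(\bn')=\bff(\bn)$.

\begin{theo}[Primary Height Inequality of \cite{CDRRZ1}]\label{height}
Let $\bff$ be a vector of purely exponential polynomials over a number field. There are a constant $C>0$ and a finite set $A$ such that $h(\bff(\bn))\ge C\|\bn\|$ for every $\bff$-minimal $\bn\notin\bff^{-1}(A)$.
\end{theo}

The argument of \cite{CDRRZ1} first makes the bases multiplicatively independent. It treats the sums without vanishing subsums by Evertse's inequality \cite{Ev}, confines the remaining parameters to cosets of smaller rank by Laurent's theorem, and concludes by induction on $r$. Both quoted results are themselves derived from the Subspace Theorem. The sequel \cite{CDRRZ2} refines Theorem \ref{first} to an asymptotic formula, which we do not discuss. For earlier counts of sums of $S$-units, ordered by norm, see \cite{Everest,FTZ}.

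Our proof of Theorem \ref{first} has none of these four steps and does not pass through Theorem \ref{height}. The reason is that, in order to count values, one need not know where the exceptional parameters lie. On an exceptional hyperplane of the Subspace Theorem the sum can be rewritten with fewer terms, and the hyperplane can then be forgotten. The linear forms we use, and the elimination of a variable, are those of the classical treatment of $S$-unit equations by Evertse \cite{Ev} and by van der Poorten and Schlickewei. The Subspace Theorem is the only deep input, and we do not know how to avoid it here. A short additional argument recovers Theorem \ref{height}.

\begin{theo}[Second Main Theorem of \cite{CDRRZ1}]\label{second}
Let $K$ be a field of characteristic zero, let $\Gamma\subset\GL_n(K)$ be a subgroup, and let $G$ be its Zariski closure. The following are equivalent.
\begin{enumerate}
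\item $\Gamma$ has (PEP).
\item $\Gamma$ has (BG) and all its elements are semi-simple.
\item $\Gamma$ is finitely generated and the identity component $G^\circ$ is a torus.
\end{enumerate}
\end{theo}

The proof outlined in \cite{CDRRZ1} combines Theorem \ref{first} with specialization to number fields, generic elements and $S$-unit equations. The proof in \cite{CDRRZ2} also rests on Theorem \ref{first}, and the earlier result of \cite{CRRZ} on Laurent's theorem. Our proof is independent of Theorem \ref{first} and uses no heights. If $p-1$ divides $N$, then $\bff(\bn)$ modulo a suitable prime above $p$ depends only on $\bn$ modulo $N$. One small $N$ serves for many primes at once, and this forces some reduction of $\Gamma$ to have order prime to $p$. Jordan's theorem then applies.

The ingredients of this argument have precedents. Moduli whose unit group has small exponent were constructed by Erd\H{o}s, Pomerance and Schmutz \cite{EPS}. They were applied to sums of power products by Hajdu and Tijdeman \cite{HT}, and to $S$-unit equations by Ostafe, Pomerance and Shparlinski \cite{OPS}; Lemma \ref{primes} is a crude statement of the kind proved in \cite[\S3]{OPS}. Jordan's theorem is applied to reductions modulo $p$ in the same way in proofs of strong approximation \cite[\S3]{Ra}. In positive characteristic, Ab\'ert, Lubotzky and Pyber \cite{ALP} proved that every linear group with (BG) is virtually abelian. We know of no earlier proof of Theorem \ref{second} that avoids Diophantine approximation.

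\section{Proofs}

We begin with Theorem \ref{first}. Let $F$ be a number field, $S$ a finite set of places of $F$ containing the archimedean ones, and $\OO_S$ the ring of $S$-integers. We use Northcott's theorem (there are finitely many points of bounded height in $F^s$) and the standard rules
\[
h(x^{-1})=h(x),\qquad h(xy)\le h(x)+h(y),\qquad h(x+y)\le h(x)+h(y)+\log2 .
\]
We also use the following theorem \cite[\S7.2]{BG}. It is usually stated with the projective height, which is at most $H$; that version implies this one.

\begin{theo}[Subspace Theorem of Schmidt and Schlickewei]\label{subspace}
Let $e\ge2$ and $\varepsilon>0$. For each $v\in S$, let $L_{v,1},\dots,L_{v,e}$ be linearly independent linear forms in $e$ variables over $F$. Then the solutions $\bx\in\OO_S^e$ of
\[
\prod_{v\in S}\prod_{i=1}^e|L_{v,i}(\bx)|_v<H(\bx)^{-\varepsilon}
\]
lie in finitely many proper linear subspaces of $F^e$.
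\end{theo}

The key point is that a sum of $S$-units can be rewritten using only terms of small height, if we allow finitely many changes of coefficients.

\begin{prop}\label{key}
Let $L$ be a linear form over $F$ in $X_1,\dots,X_e$. There are a finite set $\mathcal M$ of linear forms over $F$ in these variables and a constant $c\ge0$ such that, for every $\bu\in(\OO_S^\times)^e$, some $M\in\mathcal M$ satisfies
\[
M(\bu)=L(\bu)\quad\text{and}\quad h(u_i)\le 2h(L(\bu))+c\ \text{ for every $X_i$ occurring in $M$.}
\]
\end{prop}

\begin{proof}
We use induction on $e$. For $e=1$ take $M=L$. Let $e\ge2$. By the induction hypothesis we may assume that every variable occurs in $L$. The choice $M=L$ works when $H(\bu)\le H(L(\bu))^2$, so consider the $\bu$ with $H(L(\bu))<H(\bu)^{1/2}$.

Let $S'$ be the set of $v\in S$ with $\max_i|u_i|_v>1$. For $v\in S\setminus S'$, take the forms $L_{v,i}=X_i$. For $v\in S'$ do the same, except that one $X_i$ with $|u_i|_v$ maximal is replaced by $L$. At each place the forms are linearly independent. Since the $u_i$ are $S$-units, we have $\prod_{v\in S}|u_i|_v=1$ and $\prod_{v\in S'}\max_i|u_i|_v=H(\bu)$. Hence
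\[
\prod_{v\in S}\prod_{i=1}^e|L_{v,i}(\bu)|_v
=\prod_{v\in S'}\frac{|L(\bu)|_v}{\max_i|u_i|_v}
\le\frac{H(L(\bu))}{H(\bu)}<H(\bu)^{-1/2}.
\]
Only finitely many systems of forms arise. So, by Theorem \ref{subspace}, these $\bu$ lie in finitely many hyperplanes through the origin.

On each hyperplane one coordinate is a linear form in the others, so $L$ agrees there with a form $L'$ in the other $e-1$ variables. Let $\mathcal M$ consist of $L$ and the forms that the induction hypothesis provides for these finitely many $L'$, and let $c$ be the largest of the corresponding constants.
\end{proof}

The next lemma is the usual logarithmic embedding from the proof of Dirichlet's unit theorem.

\begin{lemma}\label{lattice}
Let $\Psi$ be a finite set of characters $\ZZ^r\to\OO_S^\times$. There is $\kappa>0$ with the following property. If $T\ge0$ and $h(\psi(\bn))\le T$ for all $\psi\in\Psi$, then some $\bn'\in\ZZ^r$ with $\|\bn'\|\le\kappa(T+1)$ satisfies $\psi(\bn')=\psi(\bn)$ for all $\psi\in\Psi$.
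\end{lemma}

\begin{proof}
We may assume $\Psi\ne\emptyset$. The homomorphism $\rho(\bn)=(\log|\psi(\bn)|_v)_{\psi\in\Psi,\,v\in S}$ satisfies
\[
\|\rho(\bn)\|\le\max_{\psi\in\Psi}h(\psi(\bn))\le|S|\cdot\|\rho(\bn)\| .
\]
By Northcott's theorem, $\Lambda=\rho(\ZZ^r)$ is discrete and each $\psi$ takes finitely many values on $\ker\rho$. A $\ZZ$-basis of $\Lambda$ is linearly independent over $\RR$. Lifting it therefore gives a homomorphism $\sigma\colon\Lambda\to\ZZ^r$ with $\rho\sigma=\mathrm{id}$ and $\|\sigma(y)\|=O(\|y\|)$. Write $\bn=\sigma(\rho(\bn))+\mathbf k$ with $\mathbf k\in\ker\rho$. To obtain $\bn'$, replace $\mathbf k$ by a vector from a fixed finite set on which all $\psi\in\Psi$ take the same values as on $\mathbf k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $\Sigma=\bff(\ZZ^r)$. Choose algebraic numbers $\omega_1,\dots,\omega_s$ that are linearly independent over $K$. The map $\tau(\bx)=\sum_j\omega_jx_j$ is injective on $K^s$ and satisfies $h(\tau(\bx))\le s\,h(\bx)+O(1)$. We can write
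\[
\tau(\bff(\bn))=L(\chi_1(\bn),\dots,\chi_e(\bn))
\]
with a linear form $L$ and characters $\chi_i$. Choose $F$ and $S$ so that $L$ is defined over $F$ and the $\chi_i$ take values in $\OO_S^\times$.

Let $P=\bff(\bn)$ satisfy $H(P)\le X$, where $X\ge2$. By Proposition \ref{key}, there is $M\in\mathcal M$ with $\tau(P)=M(\chi_1(\bn),\dots,\chi_e(\bn))$ and with $h(\chi_i(\bn))=O(\log X)$ whenever $X_i$ occurs in $M$. Lemma \ref{lattice}, applied to these $\chi_i$, gives $\bn'\in\ZZ^r$ with
\[
\tau(P)=M(\chi_1(\bn'),\dots,\chi_e(\bn')),\qquad\|\bn'\|=O(\log X).
\]
The pair $(M,\bn')$ determines $\tau(P)$, and hence $P$. There are $O((\log X)^r)$ such pairs.
\end{proof}

This proof did not require $\bff(\bn')=P$. Arranging that equality is all that remains for the height inequality.

\begin{proof}[Proof of Theorem \ref{height}]
We first show the following, for fixed $a_1,\dots,a_e\in F$.

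\smallskip
\noindent$(*)$ {\it If $b=\sum_{i=1}^ea_iu_i$ with $u_i\in\OO_S^\times$, then $b=\sum_{i\in I}a_iu_i$ for a set of indices $I$ such that $h(u_i)\le3^eh(b)+O(1)$ for all $i\in I$.}
\smallskip

If $b=0$, take $I=\emptyset$. Otherwise the form $M$ in Proposition \ref{key} is nonzero, so $h(u_k)\le2h(b)+c$ for some $k$. Then $b-a_ku_k$ is a sum of $e-1$ terms and has height at most $3h(b)+O(1)$, and $(*)$ follows by induction on $e$.

Choose $F$ and $S$ so that the coefficients of $\bff$ lie in $F$ and its bases in $\OO_S^\times$, and suppose each component of $\bff$ has at most $e$ terms. Let $\bn$ be $\bff$-minimal and put $T=h(\bff(\bn))$. By $(*)$, each component $\sum a_i\chi_i(\bn)$ splits into a subsum in which $h(\chi_i(\bn))\le3^eT+O(1)$ and a remainder equal to zero. If the remainder contains a term $a_k\chi_k(\bn)$, divide the remainder by $\chi_k(\bn)$ and apply $(*)$ to its other terms, with $b=-a_k$. This splits off a vanishing subsum that contains the $k$-th term and in which $h((\chi_i/\chi_k)(\bn))=O(1)$. Repeat until no terms remain.

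Let $\Psi$ consist of the characters $\chi_i$ and $\chi_i/\chi_k$ whose heights at $\bn$ were just bounded, for all components of $\bff$. Let $\bn'$ be given by Lemma \ref{lattice}. Passing from $\bn$ to $\bn'$ preserves the first subsum of each component and multiplies each vanishing subsum by a scalar. Thus $\bff(\bn')=\bff(\bn)$. Only finitely many sets $\Psi$ are possible, so one $\kappa$ serves for all, and
\[
\|\bn\|\le\|\bn'\|\le3^e\kappa T+O(1).
\]
The right side is at most $2\cdot3^e\kappa T$ once $T$ exceeds a constant. By Northcott's theorem this excludes only finitely many values $\bff(\bn)$.
\end{proof}

\begin{rema}[effectiveness]
The constant $C=(2\cdot3^e\kappa)^{-1}$ depends only on $e$ and on the lattices in Lemma \ref{lattice}. As in \cite{CDRRZ1}, the ineffectivity of the Subspace Theorem affects the set $A$ but not $C$.
\end{rema}

We turn to Theorem \ref{second}, whose proof uses nothing proved so far in this section. Say that a set of primes has {\bf density} $\delta$ if the sum of $\log p$ over its members $p\le x$ is $(\delta+o(1))x$. We need two classical facts. The primes in a reduced residue class modulo $q$ have density $1/\varphi(q)$. The primes that split completely in a Galois number field $E$ have density $1/[E:\QQ]$.

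\begin{lemma}\label{primes}
Let $R$ be a finitely generated subring of a field of characteristic zero, and let $r\ge0$. There are a finite set $Q$ of primes, ring homomorphisms $\pi_p\colon R\to\FF_p$ for $p\in Q$, and a positive integer $N$ such that
\[
p-1\mid N\ \text{ for all }p\in Q,\qquad N^r<\prod_{p\in Q}p .
\]
\end{lemma}

\begin{proof}
By the Nullstellensatz for $R\otimes\QQ$, there is a homomorphism from $R$ to a Galois number field $E$. Its image lies in $\OO_E[1/d]$ for some integer $d\ge1$. So $R$ maps to $\FF_p$ for every $p\nmid d$ that splits completely in $E$. These primes form a set $\mathcal P$ of density $\delta>0$.

Fix an integer $k\ge2$ with $r/k<\delta/2$. The primes $p$ for which $p-1$ has no prime factor $\ell\in(k,z]$ have density $\prod_{k<\ell\le z}\big(1-\frac1{\ell-1}\big)$. Since $\sum1/\ell$ diverges, we can fix an integer $z$ for which this is less than $\delta/2$. Let $Q$ be the set of $p\in\mathcal P$ with $p\le x$ for which $p-1$ does have such a factor. Then $\sum_{p\in Q}\log p>\delta x/2$ for large $x$.

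For $p\in Q$ we have $p-1=\ell t$ with $\ell\le z$ and $t\le x/k$. Hence $p-1$ divides
\[
N=z!\cdot\mathrm{lcm}(1,2,\dots,\lfloor x/k\rfloor).
\]
By the prime number theorem $\log N=x/k+o(x)$, so $r\log N<\delta x/2$ for large $x$.
\end{proof}

\begin{prop}\label{reduction}
Let $\Gamma\subset\GL_n(K)$ be a group with (PEP), where $K$ has characteristic zero, and let $B\subset\overline K$ be finite. There are a finitely generated ring $R\subset\overline K$ with $B\subset R$ and $\Gamma\subset\GL_n(R)$, a prime $p$, and a homomorphism $\pi\colon R\to\FF_p$ such that $\pi$ kills no nonzero element of $B$ and the group $\pi(\Gamma)\subset\GL_n(\FF_p)$ has order prime to $p$.
\end{prop}

\begin{proof}
Write $\Gamma=\bff(\ZZ^r)$. Let $R$ be generated by the coefficients and bases of $\bff$, the nonzero elements of $B$, and the inverses of all of these. The elements of $\Gamma$ have entries in $R$, and $\Gamma$ is a group, so $\Gamma\subset\GL_n(R)$.

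Apply Lemma \ref{primes}, and let $\Delta$ be the image of $\Gamma$ in $\prod_{p\in Q}\GL_n(\FF_p)$. If $\chi$ is a character occurring in $\bff$ and $p\in Q$, then $\pi_p\circ\chi\colon\ZZ^r\to\FF_p^\times$ is trivial on $N\ZZ^r$. So the image of $\bff(\bn)$ in $\Delta$ depends only on $\bn$ modulo $N$, and
\[
|\Delta|\le N^r<\prod_{p\in Q}p .
\]
Hence some $p\in Q$ does not divide $|\Delta|$. Since $\pi_p(\Gamma)$ is a quotient of $\Delta$, we may take $\pi=\pi_p$.
\end{proof}

We quote two more classical results.

\begin{theo}[Jordan]\label{jordan}
For each $n$ there is an integer $j\ge1$ such that every finite subgroup of $\GL_n(\mathbb C)$, and every subgroup of $\GL_n(\FF_p)$ of order prime to $p$, has an abelian normal subgroup of index dividing $j$.
\end{theo}

See \cite[\S36]{CR} for the complex case. The other case follows from it: by the Schur--Zassenhaus theorem, a subgroup of order prime to $p$ lifts successively to each $\GL_n(\ZZ/p^i\ZZ)$, hence to $\GL_n(\ZZ_p)$, and $\ZZ_p$ embeds in $\mathbb C$.

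\begin{theo}[Roquette; see {\cite[Ch.~2, \S7]{La}}]\label{units}
If an integral domain is finitely generated as a ring, then its group of units is finitely generated.
\end{theo}

\begin{proof}[Proof of Theorem \ref{second}]
We may assume that $K$ is algebraically closed. Example \ref{ex} gives (2)$\Rightarrow$(1).

Assume (3). The subgroup $\Gamma\cap G^\circ$ is abelian and of finite index, so it is finitely generated and is a product of cyclic groups. Multiplying by the cyclic groups generated by a set of coset representatives gives (BG) for $\Gamma$. Every element of $\Gamma$ has a positive power in the torus $G^\circ$, and in characteristic zero this makes it semi-simple. So (2) holds.

Assume (1). We prove (3) in three steps.

\smallskip
{\it Step 1: every $\gamma\in\Gamma$ is semi-simple.} Otherwise there are $\lambda\in K^\times$ and vectors $v\ne0$ and $w$ with $\gamma v=\lambda v$ and $\gamma w=\lambda w+v$. For $m\ge1$ we then have
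\[
\gamma^mv=\lambda^mv,\qquad\gamma^mw=\lambda^mw+m\lambda^{m-1}v .
\]
Apply Proposition \ref{reduction} with $B$ consisting of $\lambda$ and the coordinates of $v$ and $w$. Take $m=|\pi(\Gamma)|$, so that $\pi(\gamma)^m=1$. Since $\pi(v)\ne0$, the first equation gives $\pi(\lambda)^m=1$. The second then gives $p\mid m$, a contradiction.

\smallskip
{\it Step 2: with $j$ as in Theorem \ref{jordan}, the $j$-th powers in $\Gamma$ commute.} Let $\alpha,\beta\in\Gamma$, and apply Proposition \ref{reduction} with $B$ the set of entries of $\alpha^j\beta^j-\beta^j\alpha^j$. By Theorem \ref{jordan}, $\pi(\alpha)^j$ and $\pi(\beta)^j$ commute. So $\pi$ kills all of $B$, which means that $B=\{0\}$.

\smallskip
{\it Step 3: conclusion.} By Steps 1 and 2, the $j$-th powers in $\Gamma$ are simultaneously diagonalizable. Conjugation preserves (PEP), so we may assume that they lie in the diagonal torus $D$. Then $g^j\in D$ for all $g\in G$, since this is a closed condition. The map $g\mapsto g^j$ from $G^\circ$ to itself is dominant, because its differential at the identity is multiplication by $j$. Hence $G^\circ\subset D$, and $G^\circ$ is a torus.

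Finally, $\Gamma\subset\GL_n(R)$ for a finitely generated ring $R\subset K$, by Proposition \ref{reduction}. So $\Gamma\cap D$ embeds in the abelian group $(R^\times)^n$, and is finitely generated by Theorem \ref{units}. It contains $\Gamma\cap G^\circ$ and thus has finite index in $\Gamma$. Therefore $\Gamma$ is finitely generated.
\end{proof}

\end{document}
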